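\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\rk}{rank}
\newcommand{\ov}{\overline}

\title{A short proof that carousels have large rankwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Ho\`ang and Trotignon [A class
  of graphs with large rankwidth, arXiv:2007.11513]: for all $n\geq 3$
  and $r\geq 1$, the even and odd carousels on $n$ sets of large
  enough order have rankwidth at least~$r$.  We follow single vertices
  around the carousel, which reduces the theorem to the pigeonhole
  principle and the rank of a triangular matrix.  Any order at least
  $2r+\log_2(nr^2)+4$ turns out to be enough.  The same argument
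  provides rings on $n$ sets with rankwidth at least $r$ and
  $O(n^2r^3)$ vertices.
\end{abstract}

\section{Introduction}

The \emph{rankwidth} of a graph tells how well the graph can be taken
apart along cuts whose matrices have small rank.  Oum and
Seymour~\cite{OS} introduced it and showed that it is bounded on
exactly the same classes as the \emph{cliquewidth} of Courcelle,
Engelfriet and Rozenberg~\cite{CER}.  Many NP-hard problems can be
solved in polynomial time on these classes~\cite{CMR}, and much work
has gone into recognizing them, see~\cite{DJP} for a survey.

Ho\`ang and Trotignon~\cite{HT} defined graphs called
\emph{carousels}, made of $n$ sets arranged in a circle, and proved
that their rankwidth is unbounded for each fixed $n\geq 3$.  Only the
edges between consecutive sets are prescribed, so the theorem applies
to several classes.  It gives explicit split graphs with Dilworth
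number~2 and large rankwidth, whose existence is due to Korpelainen,
Lozin and Mayhill~\cite{KLM}.  It also shows that the rings studied by
Maffray, Penev and Vu\v skovi\'c~\cite{MPV} have unbounded rankwidth
even when the number of sets is fixed.  This was later applied to
$(4K_1,C_4,P_6)$-free graphs in~\cite{HJT}.

The proof in~\cite{HT}, which is the only one we know of, studies a
partition $(Y,Z)$ of small rank.  It bounds the number of alternations
between $Y$ and $Z$ in the first set, and deduces that some long
interval lies on one side.  Three propagation lemmas then carry this
information around the carousel, with an error that doubles at each
lap.  Two separate computations, for even and for odd carousels, show
that the partition is unbalanced.

Our contribution is a shorter proof of the same theorem.  We give each
vertex a \emph{successor} in the next set, and we follow the
successors of single vertices.  There is no bound on alternations and
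no error to control, and one lemma on successors covers the nine kinds
of adjacency.  The parity of the carousel appears only in the
computation of a superscript.  The order needed for rankwidth $r$
drops to $2r+\log_2(nr^2)+4$, where~\cite{HT} has $8r$ (even case) or
$16r$ (odd case) as its leading term.

The idea of going around the carousel, and of finding diagonal or
triangular submatrices on the way, comes from~\cite{HT}.  We combine
it with a classical argument for grids: a cut of small rank splits few
rows, and two unsplit rows cannot lie on opposite sides.  The closest
instance that we know is the proof by Kwon, Pilipczuk and
Siebertz~\cite{KPS} that twisted chain graphs have large rankwidth.
Brignall and Cocks~\cite{BC} studied grids whose consecutive columns
are joined by matchings, antimatchings or chain graphs, and showed
that two rows decide whether the cliquewidth is bounded.  In their
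graphs, non-consecutive columns are joined by all possible edges or by
none, which need not hold in a carousel.  Our proof relies on none of
these results.

In Section~\ref{s:rw}, we define rankwidth and prove a standard lemma.
In Sections~\ref{s:mac} and~\ref{s:carousel}, we define successors and
carousels, and state the theorem.  The proof is outlined in
Section~\ref{s:outline} and given in Section~\ref{s:spirals}.
Section~\ref{s:app} contains an application to rings, and
Section~\ref{s:open} two questions.

\section{Rankwidth}
\label{s:rw}

For disjoint sets $Y$ and $Z$ of vertices of a graph $G$, the
\emph{matrix of $(Y,Z)$} has a row for each $y\in Y$ and a column for
each $z\in Z$, with entry 1 if $yz\in E(G)$ and 0 otherwise.  Its rank
over the binary field is the \emph{rank of $(Y,Z)$}, written
$\rk_G(Y,Z)$.  This number is symmetric in $Y$ and $Z$, and does not
increase when they are replaced by subsets.  A square matrix is
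\emph{triangular} if it has only 1's on its diagonal and only 0's on
one side of it.  Such a matrix has full rank.

Suppose that $G$ has at least two vertices.  A \emph{tree
  decomposition} of $G$ is a tree whose leaves are the vertices of $G$
and whose other nodes have degree~3.  Deleting an edge of the tree
partitions the leaves into two sets, the \emph{sides} of the edge.
The \emph{width} of the tree is the largest rank of such a partition.
The \emph{rankwidth} $\rw(G)$ is the smallest width of a tree
decomposition of $G$.

The next lemma is well known.  It lets us balance a partition on a set
of our choice.

\begin{lemma}
  \label{l:balanced}
  If $W\subseteq V(G)$ and $|W|\geq 2$, then $V(G)$ has a partition
  $(Y,Z)$ of rank at most $\rw(G)$ such that $Y$ and $Z$ each contain
  at least $|W|/3$ vertices of $W$.
\end{lemma}

\begin{proof}
  Take a tree decomposition of width $\rw(G)$, and call a side
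  \emph{heavy} if it contains at least $|W|/3$ vertices of $W$.  Every
  edge has a heavy side.  Let $Y$ be a heavy side of minimum size, and
  $Z$ the other side of the same edge.  Either $|Y|=1$, or $Y$ is the
  union of two smaller sides, which are not heavy.  In both cases
  $|Y\cap W|\leq 2|W|/3$, so $Z$ is heavy.
\end{proof}

\section{Matchings, antimatchings and crossings}
\label{s:mac}

A \emph{triple} $(G,X,X')$ consists of a graph $G$ and two disjoint
ordered sets of vertices $X=\{u^1,\dots,u^k\}$ and
$X'=\{v^1,\dots,v^k\}$.  Nine kinds of triples are defined
in~\cite{HT}.  For six of them, the condition for $u^jv^{j'}$ to be an
edge is as follows.  The two skew kinds require $k\equiv 2\pmod 4$,
and we set $h=(k-2)/4$ for them.

\begin{itemize}
\item \emph{Regular matching}: $j'=j$.
\item \emph{Regular crossing}: $j+j'\geq k+1$.
\item \emph{Expanding matching}: $j'\in\{2j,2j+1\}$.
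\item \emph{Expanding crossing}: $2j+j'\geq 2k+2$.
\item \emph{Skew expanding matching}: either $j\leq h$ and
  $j'\in\{2j,2j+1\}$, or $j>k-h$ and $j'\in\{2j-k-2,2j-k-1\}$.
\item \emph{Skew expanding crossing}:
  $j'\geq k-2j$ if $j\leq h$;
  $j'\geq k/2+1$ if $h<j\leq k/2$;
  $j'\geq k/2-1$ if $k/2<j\leq k-h$; and
  $j'\geq 2k+2-2j$ if $j>k-h$.
\end{itemize}

The three other kinds are the regular, expanding and skew expanding
\emph{antimatchings}.  Each is obtained from the matching of the same
name by exchanging edges and non-edges between $X$ and $X'$.

In any triple, the \emph{successor} $\sigma(u)$ of a vertex $u\in X$
is its first neighbor in $X'$, except in an antimatching, where it is
its first non-neighbor in $X'$.  If there is no such vertex,
$\sigma(u)$ is undefined.

\begin{lemma}
  \label{l:succ}
  Let $(G,X,X')$ be a triple.  If $\sigma$ is defined and injective on
  a set $U\subseteq X$, then $\rk_G(U,\sigma(U))\geq |U|-1$.
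\end{lemma}

\begin{proof}
  List the columns of the matrix of $(U,\sigma(U))$ in the order of
  $X'$, and give the row of $u$ the same position as the column of
  $\sigma(u)$.  Unless the triple is an antimatching, the first 1 of
  each row is on the diagonal, so the matrix is triangular.  For an
  antimatching, this holds after adding the all-1 matrix, which
  changes the rank by at most~1.
\end{proof}

We set $\ov{j}=k+1-j$, and write $j\mapsto j'$ for
$\sigma(u^j)=v^{j'}$.  The following table is read directly from the
definitions above (note that $\ov{2j+1}=k-2j$).

\begin{center}
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{l|c|c|c}
    & matching, antimatching & crossing & range\\
    \hline
    regular & $j\mapsto j$ & $j\mapsto\ov{j}$ & $1\leq j\leq k$\\
    expanding & $j\mapsto 2j$ & $\ov{j}\mapsto 2j$ & $1\leq j\leq k/2$\\
    skew expanding
    & $j\mapsto 2j$, \ $\ov{j}\mapsto\ov{2j+1}$
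    & $\ov{j}\mapsto 2j$, \ $j\mapsto\ov{2j+1}$
    & $1\leq j\leq h$
  \end{tabular}
\end{center}

\section{Carousels}
\label{s:carousel}

Let $n\geq 3$ and $s\geq 1$.  Let $G$ be a graph whose vertex set is
partitioned into $n$ ordered sets $X_i=\{x_i^1,\dots,x_i^k\}$, with
subscripts taken modulo $n$.  Suppose that $(G,X_1,X_2)$ is a regular
crossing, and that $(G,X_i,X_{i+1})$ is a regular matching,
antimatching or crossing for $2\leq i\leq n-1$.  Then $G$ is:

\begin{itemize}
\item an \emph{even carousel of order $s$ on $n$ sets} if $k=2^s-1$,
  the triple $(G,X_n,X_1)$ is expanding, and an even number of the $n$
  triples $(G,X_i,X_{i+1})$ are crossings;
\item an \emph{odd carousel of order $s$ on $n$ sets} if
  $k=2(2^s-1)$, the triple $(G,X_n,X_1)$ is skew expanding, and an odd
  number of the $n$ triples $(G,X_i,X_{i+1})$ are crossings.
\end{itemize}

All other adjacencies are arbitrary.  We prove Theorem~4.1
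of~\cite{HT} in the following explicit form.

\begin{theorem}
  \label{th:main}
  Let $n\geq 3$, $r\geq 1$ and $s\geq 2r+\log_2(nr^2)+4$ be integers.
  If $G$ is an even or an odd carousel of order $s$ on $n$ sets, then
  $\rw(G)\geq r$.
\end{theorem}

\section{Outline of the proof}
\label{s:outline}

The successor of a vertex of $X_i$ is always taken in the triple
$(G,X_i,X_{i+1})$.  Starting in $X_1$ and passing repeatedly to the
successor, we wind around the carousel along a \emph{spiral}.  We run
many spirals side by side, and take a partition $(Y,Z)$ of small rank
that is balanced on their starting points.  By Lemma~\ref{l:succ}, few
spirals change sides at each step.  So one spiral stays in $Y$ and
another stays in $Z$.  These two spirals interleave, and the crossing
between $X_1$ and $X_2$ turns this into a large triangular matrix, a
contradiction.

\section{Spirals}
\label{s:spirals}

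Let $n$, $r$, $s$ and $G$ be as in Theorem~\ref{th:main}.  We set
$g(j)=4j$ if $G$ is even and $g(j)=4j+2$ if $G$ is odd.  Exponents on
$\sigma$ and $g$ denote iteration.

\begin{lemma}
  \label{l:laps}
  If $1\leq j<2^{s-2}$, then $\sigma^{2n}(x_1^j)$ is defined and equal
  to $x_1^{g(j)}$.
\end{lemma}

\begin{proof}
  We first compute one lap, that is $\sigma^n$, using the table of
  Section~\ref{s:mac}.  For both values of $k$, the range that applies
  to $(G,X_n,X_1)$ is $1\leq j<2^{s-1}$.  On the way from $X_1$ to
  $X_n$, each crossing exchanges the superscripts $j$ and $\ov{j}$,
  and the other triples keep them.  The parity of the number of these
  exchanges is given by the parity of $G$ and the kind of the last
  triple.  So the successive superscripts in $X_1$, $X_n$ and $X_1$
  are:
  \begin{center}
    \renewcommand{\arraystretch}{1.35}
    \begin{tabular}{l|c|c}
      & $(G,X_n,X_1)$ is not a crossing & $(G,X_n,X_1)$ is a crossing\\
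      \hline
      $G$ even & $j\to j\to 2j$ & $j\to\ov{j}\to 2j$\\
      $G$ odd
      & $j\to\ov{j}\to\ov{2j+1}$, \ \ $\ov{j}\to j\to 2j$
      & $j\to j\to\ov{2j+1}$, \ \ $\ov{j}\to\ov{j}\to 2j$
    \end{tabular}
  \end{center}
  If $j<2^{s-2}$, then $2j+1<2^{s-1}$, so we may make two laps.  They
  give $j\to 2j\to 4j$ when $G$ is even, and $j\to\ov{2j+1}\to 4j+2$
  when $G$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Set $m=8nr^2$ and $I=\{m,\dots,2m-1\}$.  The assumption on $s$ says
  that $2\cdot 4^{r-1}m\leq 2^{s-2}$.  For $a\in I$, we have
  $g^p(a)<2\cdot 4^pm$ by induction on $p$, so $g^p(a)<2^{s-2}$ when
  $p<r$.  Hence, by Lemma~\ref{l:laps},
  \begin{equation}
    \label{e:laps}
    \sigma^{2np}(x_1^a)=x_1^{g^p(a)}
    \quad\text{for all $a\in I$ and $0\leq p\leq r$.}
  \end{equation}
  The \emph{spiral} of $a\in I$ is the sequence of vertices
  $\sigma^t(x_1^a)$ for $t=0,\dots,2nr$.  Two spirals are never at the
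  same vertex at the same time $t$.  Otherwise they would end at the
  same vertex, contradicting~\eqref{e:laps} since $g$ is injective.

  Suppose that $\rw(G)<r$.  By Lemma~\ref{l:balanced} applied to
  $\{x_1^a : a\in I\}$, there is a partition $(Y,Z)$ of $V(G)$ of rank
  at most $r-1$ such that at least $m/3>2nr^2$ spirals start in each
  of $Y$ and $Z$.

  \medskip
  \noindent\emph{Claim.  Some spiral is contained in $Y$, and some
    spiral is contained in $Z$.}
  \medskip

  Fix $t\in\{0,\dots,2nr-1\}$.  Consider the spirals that are in $Y$
  at time $t$ and in $Z$ at time $t+1$, and let $U$ be the set of
  their vertices at time $t$.  Then $U\subseteq X_{t+1}$, and $\sigma$
  is injective on $U$.  By Lemma~\ref{l:succ},
  \[
    |U|-1\leq\rk_G(U,\sigma(U))\leq\rk_G(Y,Z)\leq r-1.
  \]
  So at most $r$ spirals pass from $Y$ to $Z$ at each of the $2nr$
  steps.  Since more than $2nr^2$ spirals start in $Y$, one of them
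  never leaves $Y$.  The same argument applies to $Z$.  This proves
  the claim.

  \medskip

  Let the spiral of $a$ be contained in $Y$, and the spiral of $b$ in
  $Z$.  Up to exchanging $Y$ and $Z$, we have $b<a$.  Since
  $a<2m\leq g(b)$ and $g$ is strictly increasing,
  \[
    b<a<g(b)<g(a)<g^2(b)<g^2(a)<\cdots.
  \]
  For $p,q\in\{0,\dots,r-1\}$, set
  \[
    y_p=x_1^{g^p(a)}
    \quad\text{and}\quad
    z_q=\sigma\bigl(x_1^{g^q(b)}\bigr)=x_2^{k+1-g^q(b)}.
  \]
  By~\eqref{e:laps}, $y_p\in Y$ and $z_q\in Z$.  As $(G,X_1,X_2)$ is a
  regular crossing, $y_pz_q$ is an edge if and only if
  $g^p(a)\geq g^q(b)$, that is, if and only if $p\geq q$.  So the
  matrix of $(Y,Z)$ contains a triangular $r\times r$ matrix, although
  its rank is at most $r-1$.  This is a contradiction.
\end{proof}

\section{An application to rings}
\label{s:app}

A \emph{ring on $n$ sets} is a graph partitioned into cliques
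$X_1,\dots,X_n$ such that, for each $i$, the closed neighborhoods of
the vertices of $X_i$ form a chain under inclusion whose largest
member is $X_{i-1}\cup X_i\cup X_{i+1}$.

In~\cite{HT}, the doubling of superscripts ensures that the last
intervals reached by the propagation cover most of the graph.  We do
not need this.  Our proof uses only the regular crossing
$(G,X_1,X_2)$ and the fact that~\eqref{e:laps} holds for some strictly
increasing function $g$ with $g(m)\geq 2m$.  So a shift can replace
the doubling, and the number of vertices becomes polynomial in $r$.

\begin{theorem}
  \label{th:rings}
  For all $n\geq 3$ and $r\geq 1$, there is a ring on $n$ sets with
  $O(n^2r^3)$ vertices and rankwidth at least $r$.
\end{theorem}

\begin{proof}
  Set $m=8nr^2$ and $k=4(r+1)m$.  Take $n$ cliques
  $X_i=\{x_i^1,\dots,x_i^k\}$, and make $(G,X_i,X_{i+1})$ a regular
  crossing for $1\leq i<n$.  Set $\tau(j)=\ov{j+m}$ and
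  $\tau(\ov{j})=j+m$ for $1\leq j\leq k/2-m$, and let $\tau$ take the
  value $k/2$ elsewhere.  Join $x_n^j$ to $x_1^{j'}$ when
  $j'\geq\tau(j)$, and put no other edges.

  Let $j+2m\leq k/2$.  Two laps give $j\to j+m\to j+2m$ when $n$ is
  even, and $j\to\ov{j+m}\to j+2m$ when $n$ is odd.
  So~\eqref{e:laps} holds with $g(j)=j+2m$, and the proof of
  Theorem~\ref{th:main} shows that $\rw(G)\geq r$.

  Since $\tau$ is non-increasing, the closed neighborhood of $x_i^j$
  grows with $j$.  Now add one new vertex to each $X_i$, and make it
  adjacent to all other vertices, old or new, of
  $X_{i-1}\cup X_i\cup X_{i+1}$.  This gives a ring with $n(k+1)$
  vertices, and adding vertices does not decrease the rankwidth.
\end{proof}

\section{Open questions}
\label{s:open}

We chose the constants to keep the proof short, and we leave two
quantitative questions aside.  For fixed $n$, what is the smallest
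possible coefficient of $r$ in the bound of Theorem~\ref{th:main}?
And what is the smallest possible exponent of $r$ in
Theorem~\ref{th:rings}?

\begin{thebibliography}{10}

\bibitem{BC}
R.~Brignall and D.~Cocks.
\newblock A framework for minimal hereditary classes of graphs of
  unbounded clique-width.
\newblock arXiv:2203.15446.

\bibitem{CER}
B.~Courcelle, J.~Engelfriet and G.~Rozenberg.
\newblock Handle-rewriting hypergraph grammars.
\newblock {\em Journal of Computer and System Sciences}, 46:218--270,
  1993.

\bibitem{CMR}
B.~Courcelle, J.~A.~Makowsky and U.~Rotics.
\newblock Linear time solvable optimization problems on graphs of
  bounded clique-width.
\newblock {\em Theory of Computing Systems}, 33:125--150, 2000.

\bibitem{DJP}
K.~K.~Dabrowski, M.~Johnson and D.~Paulusma.
\newblock Clique-width for hereditary graph classes.
\newblock arXiv:1901.00335.

\bibitem{HJT}
C.~T.~Ho\`ang, R.~Javadi and N.~Trotignon.
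\newblock On the structure of $(4K_1,C_4,P_6)$-free graphs.
\newblock arXiv:2511.23195.

\bibitem{HT}
C.~T.~Ho\`ang and N.~Trotignon.
\newblock A class of graphs with large rankwidth.
\newblock arXiv:2007.11513.

\bibitem{KLM}
N.~Korpelainen, V.~V.~Lozin and C.~Mayhill.
\newblock Split permutation graphs.
\newblock {\em Graphs and Combinatorics}, 30(3):633--646, 2014.

\bibitem{KPS}
O.~Kwon, M.~Pilipczuk and S.~Siebertz.
\newblock On low rank-width colorings.
\newblock {\em European Journal of Combinatorics}, 83, 2020.
  arXiv:1703.03304.

\bibitem{MPV}
F.~Maffray, I.~Penev and K.~Vu\v skovi\'c.
\newblock Coloring rings.
\newblock {\em Journal of Graph Theory}, 96(4):642--683, 2021.

\bibitem{OS}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em Journal of Combinatorial Theory, Series B},
  96(4):514--528, 2006.

\end{thebibliography}

\end{document}
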